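# The exact range of masses and radii of static Vlasov shells around a Schwarzschild black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jabiri constructed small static Einstein–Vlasov shells around a Schwarzschild black hole of mass $M$, supported in $r>4M$. We determine all masses and radii that static spherical shells can have. A shell of massive particles with inner radius $R_0$, outer radius $R_1$ and ADM mass $\mathcal M$ exists if and only if
$$3M<R_0<R_1,\qquad M<\mathcal M<\frac{R_1(4R_1-9M)}{9(R_1-2M)}.$$
For any such radii there is a smooth branch of solutions that issues from Schwarzschild and covers the whole mass interval. We characterise the radii at which bifurcation with small density is possible, and we extend Jabiri's branches to all amplitudes. For massless particles we show that every $\mathcal M>M$ occurs, so that static shells bifurcate from the photon sphere.

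## 1. Introduction

### 1.1 Setting

Fix $M>0$. On $r>2M$ consider
$$g=-e^{2\mu(r)}dt^2+e^{2\lambda(r)}dr^2+r^2d\Omega^2,\qquad e^{-2\lambda}=1-\frac{2m(r)}r .$$
Let $\kappa=1$ for massive particles and $\kappa=0$ for massless ones. The distribution function $f(r,w,L)\ge0$ depends on the radial momentum $w$ and the squared angular momentum $L\ge0$. Put $\varepsilon=(\kappa+w^2+L/r^2)^{1/2}$. The static Einstein–Vlasov system is
$$w\,\partial_rf+\Big(\frac L{r^3}-\mu'\varepsilon^2\Big)\partial_wf=0,\tag{1}$$
$$m'=4\pi r^2\rho,\qquad \mu'=\frac{m+4\pi r^3p}{r(r-2m)},\tag{2}$$
$$e^{-2\lambda}\big(\mu''+(\mu'-\lambda')(\mu'+1/r)\big)=8\pi q,\tag{3}$$
where
$$(\rho,p,q)=\frac{\pi}{r^2}\int_0^\infty\!\!\int_{\mathbb R}\Big(\varepsilon^2,\;w^2,\;\frac L{2r^2}\Big)\frac f\varepsilon\,dw\,dL .$$
Thus $p,q\ge0$ and $p+2q\le\rho$, with $p+2q=\rho$ if $\kappa=0$.

As is standard, (3) follows from (1) and (2). Indeed, multiplying (1) by $w/\varepsilon$ and integrating gives $p'=-\mu'(\rho+p)+2(q-p)/r$, and the Bianchi identity then gives (3). Integrating (1) itself shows that $e^{2\mu}\iint wf\,dw\,dL$ is constant, so the radial current vanishes when $f$ has compact support.

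**Definition.** A *shell* is a solution such that:

- $\mu,m\in C^2$, $2m<r$, and $m=M$ near $r=2M$;
- $f\in C^1$ is not identically zero and has compact support in $\{r>2M,\ \varepsilon>0\}$.

Its *radii* are $R_0=\min\operatorname{supp}\rho$ and $R_1=\max\operatorname{supp}\rho$. Its *ADM mass* is $\mathcal M=m(R_1)$. It is *gapless* if $\rho>0$ on $(R_0,R_1)$. "Smooth" means $C^\infty$.

We write $a(r)=\sqrt{1-2M/r}$ and $\mu_S=-\lambda_S=\log a$. An index $S$ always refers to this Schwarzschild metric. As in [10], we normalise $\mu=\mu_S$ near the horizon. For $r\ge R_1$ the metric is Schwarzschild with mass $\mathcal M$, after a constant rescaling of $t$.

The characteristics of (1) conserve $L$ and $E=e^\mu\varepsilon$, and
$$E^2=e^{2\mu}w^2+V_L(r),\qquad V_L=e^{2\mu}\Big(\kappa+\frac L{r^2}\Big).\tag{4}$$
We also write $U=e^{2\mu}/r^2$.

### 1.2 Previous results

**Massive particles.**

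- Rein [13] constructed shells from profiles $\varphi(E)(L-L_0)_+^l$ with $L_0>16M^2$.
- Jabiri [10] allowed general $C^2$ profiles $\Phi(E,L;\delta)$ supported in a compact rectangle of parameters of bound Schwarzschild orbits. She obtained a branch of $C^2$ shells for small $\delta$.
- Günther, Rein and Straub [9] constructed shells of arbitrary amplitude for product profiles, and proved that the small ones are linearly stable.

In all three works the matter lies in $r>4M$, and the attainable masses and radii are not determined. Extensions in other directions treat Kerr [11], a cosmological constant [4], and charge [14].

**Upper bounds.** The known general restriction is Andréasson's inequality $2m/r\le8/9$ [2], reproved by Karageorgis and Stalker [12]. It is sharp for Vlasov matter with a regular centre [1]. It is noted in [3] that it also holds for shells around a black hole.

**Massless particles.** Andréasson [3] constructed shells with $R_0$ sufficiently large, for which $\max 2m/r\to8/9$ as $R_0\to\infty$. These shells cannot be made small. He found shells arbitrarily close to the photon sphere numerically. He also conjectured that $\max 2m/r>2/3$ on every massless shell around a black hole.

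**Singular models.** Infinitely thin shells were studied by Evans [5] and by Frauendiener, Hoenselaers and Konrad [6]. Gleiser and Ramirez [7] studied distributions containing a factor $\delta(L-L_0)$, analytically and numerically, and recovered Evans's junction relation in the thin limit.

### 1.3 New results

For $R>3M$ put
$$M_*(M,R)=\frac{R(4R-9M)}{9(R-2M)},\qquad\text{so that}\qquad\Big(1-\frac{2M}R\Big)\Big(1-\frac{2M_*}R\Big)=\frac19 .$$
We have $\partial_RM_*>0>\partial_MM_*$. As $R$ runs from $3M$ to $\infty$, $M_*$ runs from $M$ to $\infty$.

**Theorem 1 (exact range).** *Let $\kappa=1$. A shell with radii $R_0,R_1$ and ADM mass $\mathcal M$ exists if and only if*
$$3M<R_0<R_1,\qquad M<\mathcal M<M_*(M,R_1).\tag{5}$$
*For fixed radii, the shells can be chosen smooth, and smoothly dependent on $\mathcal M$ in the whole interval $(M,M_*(M,R_1))$. This branch converges to Schwarzschild as $\mathcal M\downarrow M$. In fact every shell satisfies*
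$$\sup_{r>2M}\Big(|\mu-\mu_S|+r|\mu'-\mu_S'|+|\lambda-\lambda_S|\Big)\le C\,\frac{\mathcal M-M}{M}\tag{6}$$
*with an absolute constant $C$.*

The convergence of $\mu$ in (6) is in $C^1$, the space used in [10]. The upper bound in (5) is strictly stronger than $2\mathcal M/R_1\le8/9$.

Theorem 1 includes arbitrarily light shells inside $3M<r<4M$, where Schwarzschild has no stably bound orbits. Such shells are held together by their own gravity. The next theorem identifies exactly when a light shell can also be dilute, or gapless.

**Theorem 2 (gapless and dilute shells).** *Let $\kappa=1$ and $3M<R_0<R_1$. The following are equivalent.*

- *(a) $\dfrac2{R_0}+\dfrac1{R_1}\le\dfrac1{2M}$.*
- *(b) For every $\mathcal M\in(M,M_*(M,R_1))$ there is a smooth gapless shell with radii $R_0,R_1$ and ADM mass $\mathcal M$.*
- *(c) There is a sequence of gapless shells with radii $R_0,R_1$ and $\mathcal M\to M$.*
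- *(d) There is a sequence of shells with radii $R_0,R_1$ and $\sup\rho\to0$.*

Thus $4M$ is the exact threshold for the inner radius of a bifurcation with small density, while $3M$ is the threshold for small mass.

Next we remove the smallness and rectangle assumptions from Jabiri's existence theorem. For $\kappa=1$ and $L>12M^2$, let $r_b(L)\in(3M,6M)$ be the point where $V_L^S$ has its local maximum. The open set
$$\mathcal B=\{(E,L):\ L>12M^2,\ 0<E<1,\ E^2<V_L^S(r_b(L))\}$$
contains Jabiri's whole set $\mathcal A_{bound}$ of trapped parameters, and also the stable circular orbits.

**Theorem 3 (arbitrary profile and amplitude).** *Let $\kappa=1$, let $K\subset\mathcal B$ be compact, and let $1\le k\le\infty$. Let $\Phi(E,L;\delta)\ge0$ be $C^k$ and supported in $K\times[0,\infty)$, with $\Phi(\cdot,\cdot;0)=0$. For every $\delta\ge0$ there is exactly one solution on $r>2M$ that has $m=M$ and $\mu=\mu_S$ near the horizon and satisfies*
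$$f=\Phi(E,L;\delta)\,\mathbf 1_{\{r>r_b(L)\}} .$$
*It is $C^k$ jointly in all variables including $\delta$, and it is Schwarzschild at $\delta=0$. The matter lies in a compact radial interval independent of $\delta$. The solution is a shell whenever $\Phi(E,L;\delta)>0$ at some point with $E^2>\min_{r\ge r_b(L)}V_L^S$.*

**Theorem 4 (massless particles).** *Let $\kappa=0$ and $\mathcal M>M$. Define $R_*>3M$ by $M_*(M,R_*)=\mathcal M$.*

1. *Every shell with ADM mass $\mathcal M$ satisfies (6), and*
$$3M<R_0<R_*<R_1\le3\mathcal M,\qquad \frac23<\max_{[R_0,R_1]}\frac{2m}r<\frac{2\mathcal M}{3M}.$$
2. *Smooth gapless shells with ADM mass $\mathcal M$ exist inside every neighbourhood of $R_*$. There is a smooth family of gapless shells parametrised by $\mathcal M\in(M,\infty)$.*
3. *Every number in $(3M,R_*)$ is the inner radius of a smooth shell with ADM mass $\mathcal M$. Every number in $(R_*,3\mathcal M)$ is the outer radius of such a shell.*

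As $\mathcal M\downarrow M$, the family in part 2 converges to Schwarzschild and concentrates at $r=3M$. Part 1 proves Andréasson's conjectured bound, and part 2 shows that the constant $2/3$ is optimal.

**Method and credit.** The restrictions come from two monotone quasi-local masses. We build them from a function $W$ whose square was used by Karageorgis and Stalker [12]. The constructions use a rescaling under which zero thickness becomes a regular, integrable limit of the field equations. Gundlach [8] used a related rescaling formally in the massless case, and the limiting junction relation is that of [5, 7]. Theorem 3 follows the outward integration and radial cut-off approach of [9, 13].

## 2. Necessary conditions

Write $b=e^{-\lambda}$, $n=r\mu'$ and $D=r\,d/dr$. Where $p=0$ we have $n=m/(r-2m)$. Since $m\ge M$ and $p\ge0$, equation (2) gives
$$\mu'\ge\mu_S',\qquad\text{hence}\qquad V_L\ge V_L^S.\tag{7}$$

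### 2.1 Turning points

The support of $f$ is compact and invariant under the flow
$$\dot r=w,\qquad \dot w=L/r^3-\mu'\varepsilon^2 .$$
Consider any compact invariant subset of the support. At a point of this subset where $r$ is minimal, we have $w=0$ and $\dot w\ge0$. That is,
$$n\,(\kappa+L/r^2)\le L/r^2 .$$
At a point where $r$ is maximal, $w=0$ and the reverse inequality holds.

Apply this to the whole support. Since $p(R_0)=p(R_1)=0$, we obtain
$$R_0>3M\ \ \text{ if }\kappa=1;\qquad R_0\ge3M\ \text{ and }\ R_1\le3\mathcal M\ \ \text{ if }\kappa=0.\tag{8}$$

### 2.2 Two monotone masses

Equations (2) and (3) read
$$8\pi r^2\rho=1-b^2-2b\,Db,\qquad 8\pi r^2p=b^2(2n+1)-1,$$
$$8\pi r^2q=b^2(Dn+n^2)+(n+1)\,b\,Db .$$
Define
$$W=2b(n+2)=3b+\frac{1+8\pi r^2p}{b},\qquad \tau=8\pi r^2(\rho-p-2q)\ge0 .$$
The three equations combine to $-\tau=b\,DW+2b^2(n^2+n+1)-2$. Substituting $n=W/(2b)-2$ gives
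$$DW=F(W,b)-\frac\tau b,\qquad F(W,b)=\frac{4-W^2}{2b}+3W-6b.\tag{9}$$

Since $p\ge0$, we have $W\ge3b+1/b\ge2\sqrt3$. The equation $3c+1/c=W$ therefore has positive roots $\beta\le\alpha$. They are continuous in $r$ and satisfy
$$\alpha\beta=\tfrac13,\qquad \beta\le b\le\alpha .$$
Moreover, $b$ is one of the roots exactly when $p=0$. For $c\in\{\alpha,\beta\}$ define
$$m_c=\frac r2(1-c^2).$$
Then $m_\alpha\le r/3\le m_\beta$, and each inequality is strict exactly when $W>2\sqrt3$.

Where $W>2\sqrt3$, both roots are $C^1$ and $DW=(3-c^{-2})Dc$. Direct substitution gives $F(W,c)=(3-c^{-2})(1-c^2)/(2c)$. Since $m_c'=\frac12(1-c^2)-c\,Dc$, equation (9) yields
$$\frac{3-c^{-2}}{c}\,m_c'=F(W,c)-DW=(c-b)\,\frac{W^2-4-12bc}{2bc}+\frac\tau b.\tag{10}$$

The following proposition uses no property of Vlasov matter beyond the stated pressure inequalities.

**Proposition 5.** *Let $\mu,m\in C^2$ solve (2) and (3), with $2m<r$, on an interval with left endpoint $r_0>3M$. Assume $m(r_0)=M$, $p(r_0)=0$, $p\ge0$ and $p+2q\le\rho$. Then*
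$$8\pi r^2p\le(a-b)\Big(3b-\frac1a\Big).\tag{11}$$
*The inequality is strict at $r$ unless $p\equiv0$ on $[r_0,r]$. In particular,*
$$\frac13<\frac1{3a}\le b\le a,\qquad 0<n<4.\tag{12}$$

*Proof.* Suppose $0<m_\alpha<r/3$ at some point, that is, $1/\sqrt3<\alpha<1$. Then $3-\alpha^{-2}>0$ and
$$W^2-4-12b\alpha\ \ge\ W^2-4-12\alpha^2=(1-\alpha^2)(3+\alpha^{-2})>0 .$$
By (10), $m_\alpha'\ge0$ there. Equality forces $b=\alpha$, hence $p=0$.

At $r_0$ we have $p=0$ and $b=a>1/\sqrt3$, so $m_\alpha(r_0)=M$. Since $0<M<r/3$, the function $m_\alpha$ is nondecreasing near every point at which it equals $M$. Hence it can neither fall below $M$ nor return to $M$ from above. So $m_\alpha\ge M$. If $m_\alpha(r)=M$, then $m_\alpha\equiv M$ on $[r_0,r]$, and therefore $p\equiv0$ there.

The inequality $m_\alpha\ge M$ is equivalent to $\alpha\le a$, and so to $W\le3a+1/a$. This rearranges to (11). The bounds on $b$ follow from (11) and $p\ge0$. They give $m\ge M$, so $n>0$. Finally, $W<4$ and $b>1/3$ give $n<4$. ∎

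**Necessity in Theorem 1.** Take any shell with $R_0>3M$; by (8) this is automatic for $\kappa=1$. Apply Proposition 5 with $r_0=R_0$. Since $p\not\equiv0$, inequality (11) is strict at $R_1$. Thus $1/(3a)<b<a$ there, which says
$$M<\mathcal M<M_*(M,R_1).$$

To prove (6), note that for $r\ge R_0$
$$0\le a^2-b^2\le\frac{2(\mathcal M-M)}r,\qquad 8\pi r^2p\le3(a-b),\qquad n-n_S=\frac{8\pi r^2p}{2b^2}+\frac{a^2-b^2}{2a^2b^2}.$$
Together with (12), this gives $|\lambda-\lambda_S|+r|\mu'-\mu_S'|\le C(\mathcal M-M)/r$. Integration from $R_0>3M$ gives (6).

### 2.3 Proof of Theorem 4, part 1

Here $\kappa=0$, so $\tau=0$.

*Step 1: $R_0>3M$.* Put $Q=\frac12\log U+\frac34\log(W^2-6)$. Using (9) and $\frac12D\log U=n-1=(W-6b)/(2b)$, we find
$$DQ=-\frac{W(W-6b)^2+6b(W^2-12)}{4b(W^2-6)}\le0 ,$$
with strict inequality where $n\ne1$.

Suppose $R_0=3M$. Since $\mu\in C^2$ agrees with $\mu_S$ for $r\le 3M$, we have $W^2=12$, $n=1$ and $n'<0$ at $3M$. So $n<1$ on some interval $(3M,3M+\eta)$. It follows that $Q(r)<Q(3M)$ for all $r>3M$. As $W^2\ge12$, this implies
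$$U(r)<U(3M)\qquad\text{for all } r>3M.\tag{13}$$

Choose points with $f>0$ whose radii $r_j>3M$ tend to $3M$. Let $\bar r_j\in[r_j,R_1]$ be the maximal radius on the closure of the orbit through the $j$-th point. By §2.1, $n(\bar r_j)\ge1$, so $\bar r_j\ge3M+\eta$. By (4),
$$U(\bar r_j)=E_j^2/L_j\ge U(r_j)\to U(3M).$$
This contradicts (13) on the compact interval $[3M+\eta,R_1]$.

Hence $R_0>3M$. The argument after Proposition 5 now gives (6) and $\mathcal M<M_*(M,R_1)$, that is, $R_*<R_1$.

*Step 2: $R_0<R_*$.* Where $m_\beta>r/3$, we have $3-\beta^{-2}<0$ and $W^2-4-12b\beta\ge W^2-8>0$. By (10), $m_\beta'\ge0$ there, strictly if $b>\beta$.

It follows that $m_\beta$ is nondecreasing everywhere. Indeed, let $r_1<r_2$. If $m_\beta>r/3$ on $[r_1,r_2]$, there is nothing more to prove. Otherwise let $\bar r$ be the first point of this interval with $m_\beta(\bar r)=\bar r/3$. Then
$$m_\beta(r_1)\le \bar r/3\le r_2/3\le m_\beta(r_2).$$

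At $R_0$ we have $\beta=1/(3a)<b$. So $m_\beta(R_0)=M_*(M,R_0)$ and $m_\beta'(R_0)>0$. At $R_1$ we have $p=0$, and $b\le1/\sqrt3$ by (8). So $\beta=b$ there, and $m_\beta(R_1)=\mathcal M$. Therefore $M_*(M,R_0)<\mathcal M$, that is, $R_0<R_*$.

*Step 3: the ratio $2m/r$.* By (8), $2m/r\ge2/3$ at $R_1$. Its derivative there is negative because $\rho(R_1)=0$. So its maximum over $[R_0,R_1]$ exceeds $2/3$. The upper bound follows from $m\le\mathcal M$ and $R_0>3M$. ∎

## 3. The ansatz and the proof of Theorem 3

Let $\Psi(r,E,L)$ be $C^k$ with $k\ge1$, and suppose it vanishes for large $E$ and for small $L$. Substitute $f=\Psi(r,e^\mu\varepsilon,L)$ in the integrals defining $\rho$ and $p$. Locally in $(r,\mu)$, the integrands are $C^k$ and supported in a fixed compact set of $(w,L)$. So $\rho$ and $p$ become $C^k$ functions of $(r,\mu)$, and of any parameters on which $\Psi$ depends in a $C^k$ way.

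Equation (2) is then a $C^k$ system of ordinary differential equations for $(\mu,m)$ on $\{2m<r\}$. The Vlasov equation (1) holds provided $(\partial_r\Psi)(r,e^{\mu(r)}\varepsilon,L)\equiv0$ along the solution.

**Proof of Theorem 3.** By compactness of $K$, there is $\eta>0$ such that
$$r>3M\ \text{ and }\ V_L^S(r)>E^2\qquad\text{whenever }(E,L)\in K,\ |r-r_b(L)|\le2\eta .$$
Choose a smooth $\chi\ge0$ with $\chi=0$ on $(-\infty,-\eta]$ and $\chi=1$ on $[\eta,\infty)$. Set
$$\Psi=\Phi(E,L;\delta)\,\chi(r-r_b(L)).$$
This vanishes for $r\le r_0$, for some $r_0>3M$. Solve (2) outward from $r_0$ with Schwarzschild data.

By (4) and (7), $E^2\ge V_L^S(r)$ at every point of phase space. So $\Phi(E,L;\delta)=0$ wherever $|r-r_b(L)|\le2\eta$. Hence $f$ has the form stated in the theorem and solves (1).

Proposition 5 now applies on the maximal interval of existence. By (12), over bounded $r$-intervals the solution stays in a compact subset of the domain of the system. It is therefore global.

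We have $V_L^S\ge1-2M/r$ and $\max_KE<1$. So $f$ vanishes beyond a radius that depends only on $K$ and $M$.

Any solution of the stated form satisfies (7), and so solves the same initial value problem. This gives uniqueness. Regularity in $\delta$ is the usual dependence of ordinary differential equations on parameters.

Finally, if $f\equiv0$ then $\mu=\mu_S$. Every $(E,L)$ with $E^2>\min_{r\ge r_b(L)}V_L^S$ is then realised at some $r>r_b(L)$, so $\Phi(E,L;\delta)=0$ at all such points. ∎

For small $\delta$, the cut-off in [10] also selects the orbits outside the potential barrier. So these branches continue Jabiri's.

**Wells.** From now on we use smooth profiles $\Phi(E,L)\ge0$ that are positive exactly when $E<E_0$ and $L>\ell$, for constants $E_0,\ell>0$. For such a profile, $\rho(r)>0$ exactly when $V_\ell(r)<E_0^2$. Call $[R,R']$ a *well* if
$$V_\ell<E_0^2\ \text{ on }(R,R'),\qquad V_\ell(R)=V_\ell(R')=E_0^2,\qquad V_\ell'(R)<0<V_\ell'(R').\tag{14}$$
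If the solution of (2) is continued slightly past either end of a well, it is vacuum there. We may therefore set $f=0$ outside the well and continue the metric by Schwarzschild metrics. If $m(R)=M$, the result is a smooth gapless shell with radii $R,R'$.

We fix a smooth function $\phi$ with $\phi=0$ on $(-\infty,0]$ and $\phi'>0$ on $(0,\infty)$.

## 4. Thin smooth shells

In this section $M$ is also a parameter. Put
$$\varepsilon_\ell(r)=\sqrt{\kappa+\ell/r^2},\qquad\theta(r)=\frac{\ell}{\kappa r^2+\ell},$$
$$\mathcal P=\Big\{(M,R,\ell):\ 0<2M<R,\ \ \ell>0,\ \ \frac M{R-2M}<\theta(R)\Big\}.$$
For $(M,R,\ell)\in\mathcal P$, set $a_0=\sqrt{1-2M/R}$ and $E_0=a_0\,\varepsilon_\ell(R)$. For $h>0$, solve (2) with Schwarzschild data of mass $M$ at $r=R$ and with
$$f=h^{-5/2}\,\phi\Big(\frac{E_0^2-E^2}{2hE_0^2}\Big)\,\phi\Big(\frac{L-\ell}h\Big).\tag{15}$$

**Proposition 6.** *There are smooth functions $R_{\rm out}$ and $M_{\rm out}$ of $(M,R,\ell,h)$, defined on a neighbourhood of $\mathcal P\times\{0\}$, with the following properties.*

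*For $h>0$, the interval $[R,R_{\rm out}]$ is a well. The resulting smooth gapless shell has ADM mass $M_{\rm out}$ and depends smoothly on the parameters.*

*At $h=0$,*
$$R_{\rm out}=R,\qquad\sqrt{1-\frac{2M}R}\,\sqrt{1-\frac{2M_{\rm out}}R}=\frac1{1+2\theta(R)} .\tag{16}$$

*Proof. Step 1: rescaling.* Define $\xi,\omega,\Lambda,u,Z$ by
$$r=R+h\xi,\quad w=\sqrt h\,\omega,\quad L=\ell+h\Lambda,\quad V_\ell=E_0^2(1-2hu),\quad Z=\frac{\omega^2+\Lambda/r^2}{\varepsilon_\ell^2}.$$
Then $\varepsilon=\varepsilon_\ell\sqrt{1+hZ}$ and $E^2=E_0^2(1-2hu)(1+hZ)$. With $\hat\rho=h\rho$, we get
$$(\hat\rho,\,p)=\frac\pi{r^2}\int_0^\infty\!\!\int_{\mathbb R}\Big(\varepsilon,\ \frac{\omega^2}\varepsilon\Big)\,\phi\Big(u-\tfrac12(1-2hu)Z\Big)\,\phi(\Lambda)\,d\omega\,d\Lambda .$$
For $(r,u,\ell)$ in a compact set and $|h|$ small, the integrands are smooth and supported in a fixed compact set. So these formulas define smooth functions of $(r,u,\ell,h)$ across $h=0$.

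Since $V_\ell'/V_\ell=2(n-\theta)/r$, system (2) becomes
$$\frac{du}{d\xi}=(1-2hu)\,\frac{\theta(r)-n}r,\qquad \frac{d(b^2)}{d\xi}=h\,\frac{1-b^2}r-8\pi r\hat\rho,\tag{17}$$
where
$$n=\frac{1+8\pi r^2p}{2b^2}-\frac12,\qquad u(0)=0,\quad b(0)=a_0 .$$
This system is smooth across $h=0$.

*Step 2: the limit system.* Let $h=0$, so that $r=R$. Write $\theta=\theta(R)$ and $y(u)=8\pi R^2p$. We have
$$\partial_\omega\big[\phi(u-Z/2)\big]=-\omega\,\varepsilon_\ell^{-2}\,\phi'(u-Z/2).$$
An integration by parts in $\omega$ therefore gives $y'(u)=8\pi R^2\hat\rho$. Thus $y=0$ for $u\le0$, while $y'$ is positive and increasing for $u>0$. In particular, $y$ is a homeomorphism of $[0,\infty)$.

With a dot denoting $d/d\xi$, system (17) reduces to
$$2R\,\dot u=1+2\theta-\frac{1+y(u)}{b^2},\qquad 2R\,b\,\dot b=-y'(u).\tag{18}$$
Differentiation shows that $(1+2\theta)b+(1+y(u))/b$ is conserved. Evaluating this quantity at $\xi=0$ gives
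$$y(u)=(1+2\theta)(a_0-b)(b-b_1),\qquad b_1=\frac1{(1+2\theta)a_0}.\tag{19}$$

The inequality defining $\mathcal P$ is equivalent to $a_0^{-2}<1+2\theta$. So $\dot u(0)>0$ and $b_1<a_0$. At the point $(u,b)=(0,b_1)$ we have
$$2R\,\dot u=\frac1{b_1}\Big(\frac1{a_0}-\frac1{b_1}\Big)<0.\tag{20}$$

*Step 3: return to vacuum.* As long as $u>0$, the function $b$ decreases strictly. By (19), it stays in $(b_1,a_0)$ and $u$ stays bounded. So the solution continues to exist.

Suppose $u>0$ for all $\xi>0$. Then $b$ converges to a limit smaller than $a_0$, and by (19) $u$ converges too. The limit must be an equilibrium of (18). This forces $y'(u)=0$, hence $u=0$, and then $b=b_1$. But $(0,b_1)$ is not an equilibrium, by (20).

So $u$ has a first positive zero $\Xi$. By (19) and (20), $b(\Xi)=b_1$ and $\dot u(\Xi)<0$.

*Step 4: perturbation.* Both zeros of $u$ are simple, and $u(0)=0$ for all values of the parameters. Smooth dependence in (17) and the implicit function theorem show that, near $\mathcal P\times\{0\}$, the first positive zero $\Xi$ persists and is a smooth function of $(M,R,\ell,h)$. Both zeros stay simple. Put
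$$R_{\rm out}=R+h\Xi,\qquad M_{\rm out}=\tfrac12R_{\rm out}\big(1-b(\Xi)^2\big).$$
For $h>0$ we obtain (14), and at $h=0$ we obtain (16).

For $h>0$ and locally in the parameters, the truncation of $f$ can be made at fixed radii in the adjacent vacuum regions. So the shell depends smoothly on the parameters. ∎

We now prescribe masses and radii exactly. Define the open set
$$\mathcal T=\{(M,\mathcal M,R):\ 0<3M<R,\ \ M<\mathcal M<M_*(M,R)\}.$$

**Corollary 7.** *The following smooth gapless shells, with black hole mass $M$ and ADM mass $\mathcal M$, exist for all sufficiently small $h>0$.*

- *(i) For $\kappa=1$ and $(M,\mathcal M,R)\in\mathcal T$: a shell of thickness $O(h)$ with inner radius exactly $R$, and another with outer radius exactly $R$.*
- *(ii) For $\kappa=0$ and $0<M<\mathcal M$: a shell whose two radii are $R_*+O(h)$.*

*They depend smoothly on $h$ and on the prescribed data. The smallness of $h$ and the $O(h)$ bounds are locally uniform in the data.*

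*Proof.* (i) Fix $R>3M$. As $\ell$ ranges over its admissible values, $\theta(R)$ ranges diffeomorphically over $(\frac12(a_0^{-2}-1),1)$. So $b_1$ ranges diffeomorphically over $(1/(3a_0),a_0)$. Hence, at $h=0$, the two maps
$$(M,R,\ell)\mapsto(M,M_{\rm out},R),\qquad (M,R,\ell)\mapsto(M,M_{\rm out},R_{\rm out})$$
coincide and are a diffeomorphism $\mathcal P\to\mathcal T$.

The implicit function theorem continues the inverse of either map to small $|h|$, locally on $\mathcal T$. Two such local continuations agree at $h=0$. By local uniqueness and connectedness, they agree on their common $h$-interval. They therefore patch to a smooth map near $\mathcal T\times\{0\}$.

(ii) Here $\theta\equiv1$. Fix $\ell=1$. At $h=0$ we have $M_{\rm out}=M_*(M,R)$. So $(M,R)\mapsto(M,M_{\rm out})$ is a diffeomorphism from $\{R>3M>0\}$ onto $\{\mathcal M>M>0\}$. Now argue as in (i). ∎

## 5. Completion of the proofs of Theorems 1 and 4

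Equations (1)–(3) are unchanged when a constant is added to $\mu$. Consider one shell with black hole mass $M$ and ADM mass $M_1$, and another with black hole mass $M_1$ and ADM mass $\mathcal M$. If the inner radius of the second exceeds the outer radius of the first, the two can be glued in their common vacuum region. The result is a shell with masses $M$ and $\mathcal M$.

**Existence in Theorem 1.** Assume (5), so that $(M,\mathcal M,R_1)\in\mathcal T$. For all $M_1>M$ close enough to $M$, locally uniformly in $\mathcal M$, we have
$$(M,M_1,R_0)\in\mathcal T,\qquad (M_1,\mathcal M,R_1)\in\mathcal T .$$
Corollary 7(i) gives a shell with masses $M,M_1$ and inner radius $R_0$. It also gives a shell with masses $M_1,\mathcal M$ and outer radius $R_1$. For small $h$, each has thickness less than $(R_1-R_0)/3$. Gluing them gives the required shell.

The only conditions on $M_1-M$, and then on $h$, are that they be positive and lie below locally uniform positive bounds. A partition of unity on $(M,M_*(M,R_1))$ therefore gives smooth choices $M_1(\mathcal M)$ and $h(\mathcal M)$. This yields the smooth branch. ∎

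**Theorem 4, parts 2 and 3.** Part 2 is Corollary 7(ii), with a smooth choice of $h(\mathcal M)$.

For part 3, note that massless shells with masses $M,M_1$ and $M_1,\mathcal M$ can always be glued. By part 1, the first lies in $r\le3M_1$ and the second in $r>3M_1$.

Let $R\in(3M,R_*)$, so that $M_*(M,R)<\mathcal M$. For small $h$, Proposition 6 gives a shell with inner radius $R$ and ADM mass $M_1<\mathcal M$. Glue it to a shell with masses $M_1,\mathcal M$ from part 2.

Now let $R\in(R_*,3\mathcal M)$. Define $M_2$ by $(1-2M_2/R)(1-2\mathcal M/R)=1/9$. Then $M<M_2<R/3$ and $M_*(M_2,R)=\mathcal M$. Since $\partial_MM_*\ne0$, at $h=0$ the pair $(M_{\rm out},R_{\rm out})$ is a locally invertible function of the black hole mass and the inner radius. For small $h$ we thus obtain a shell with ADM mass $\mathcal M$, outer radius $R$, and black hole mass $M_1=M_2+O(h)>M$. Glue a shell with masses $M,M_1$ inside it. ∎

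## 6. Proof of Theorem 2

Here $\kappa=1$. The implication (b)⇒(c) is trivial.

### 6.1 Each of (c) and (d) implies (a)

Use the variable $s=r^{-2}$. Put $H(s)=e^{-2\mu}$ and $I=[R_1^{-2},R_0^{-2}]$. Along a characteristic, (4) reads
$$w^2=E^2H(s)-1-Ls .$$

Suppose $\rho>0$ at $s$. Then there is a point over $s$ with $f>0$ and $w\ne0$. The closure of its orbit projects onto an interval $[s_-,s_+]\subset I$. By §2.1, $w=0$ at both endpoints. Hence $s_-<s<s_+$, and $H(s)$ lies strictly above the chord of $H$ over $[s_-,s_+]$. In terms of second divided differences,
$$H[s_-,s,s_+]<0.\tag{21}$$

For Schwarzschild, $H_S=(1-2M\sqrt s)^{-1}$. A direct computation gives, for $x_i\in(0,1/(2M))$,
$$H_S[x_1^2,x_2^2,x_3^2]=\frac{2M\,\big(2M(x_1+x_2+x_3)-1\big)}{\prod_i(1-2Mx_i)\ \prod_{i<j}(x_i+x_j)} .\tag{22}$$
By continuity, this also holds when nodes coincide.

*Assume (c).* For a gapless shell, (21) is available at every interior point of $I$. So $H$ minus an affine function cannot attain its minimum over $I$ at an interior point. Therefore $H$ lies on or above its chord over $I$. By (6), the same holds for $H_S$. Thus
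$$H_S[R_1^{-2},s,R_0^{-2}]\le0$$
for all interior $s$. Letting $s\to R_0^{-2}$ and using (22) gives (a).

*Assume (d).* Then $\mathcal M\to M$, and $\rho,p,q\to0$ uniformly. By (6), (2) and (3), the corresponding functions $H_j$ converge to $H_S$ in $C^2(I)$.

For the $j$-th shell choose a point $s^j$ with $\rho>0$, in such a way that $s^j\to R_0^{-2}$. Then $s_+^j\to R_0^{-2}$ as well. Along a subsequence, $s_-^j\to\bar s\ge R_1^{-2}$.

A second divided difference is the integral of the second derivative over a simplex of convex combinations of the nodes. So (21) passes to the limit:
$$H_S[\bar s,R_0^{-2},R_0^{-2}]\le0 .$$
By (22), $\sqrt{\bar s}+2/R_0\le1/(2M)$. This implies (a).

### 6.2 A well with prescribed ends

Assume (a), and put $R_c=(R_0+R_1)/2$.

**Lemma 8.** *There is $\eta>0$ with the following property. Let $\mu\in C^2[R_0,R_1]$ agree with $\mu_S$ to first order at $R_0$, and suppose*
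$$\mu'\ge\mu_S',\qquad 0<\mu(R_1)-\mu_S(R_1)<\eta,\qquad \|\mu-\mu_S\|_{C^2[R_0,R_c]}<\eta .$$
*Then $U(R_0)>U(R_1)$, and there is a unique $\ell>0$ with $V_\ell(R_0)=V_\ell(R_1)$. For this $\ell$, condition (14) holds on $[R_0,R_1]$ with $E_0^2=V_\ell^S(R_0)$.*

*Proof.* We have $U_S'<0$ for $r>3M$. So $U(R_0)>U(R_1)$ for small $\eta$, and
$$\ell=\frac{e^{2\mu(R_1)}-e^{2\mu(R_0)}}{U(R_0)-U(R_1)} .$$
Let $\ell_0>0$ be the value of this expression for $\mu_S$. Then $\ell_0<\ell\le\ell_0+O(\eta)$.

The function $V^0=V^S_{\ell_0}$ is a cubic in $1/r$. It factorises as
$$V^0(r)-V^0(R_0)=-2M\ell_0\Big(\frac1r-\frac1{R_0}\Big)\Big(\frac1r-\frac1{R_1}\Big)\Big(\frac1r-x_*\Big),\qquad x_*=\frac1{2M}-\frac1{R_0}-\frac1{R_1}.$$
Condition (a) says that $x_*\ge1/R_0$. Hence $V^0<V^0(R_0)$ on $(R_0,R_1)$, and $(V^0)'(R_1)>0$. At $R_0$, either $(V^0)'<0$, or $(V^0)'=0$ and $(V^0)''<0$.

In both cases,
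$$V_\ell'(R_0)=(V^0)'(R_0)+(\ell-\ell_0)\,U_S'(R_0)<0 .$$
By $C^2$-closeness, there is a right neighbourhood of $R_0$, independent of small $\eta$, on which $V_\ell'<0$ in the first case and $V_\ell''<0$ in the second. So $V_\ell'<0$ there in both cases.

On a fixed left neighbourhood of $R_1$ we have $(\log V_\ell)'\ge(\log V_\ell^S)'>0$.

On the remaining compact subinterval, $V_\ell<V_\ell(R_0)$ for small $\eta$. This is because $0\le\mu-\mu_S<\eta$, so that $V_\ell-V^0=O(\eta)$ uniformly. ∎

We shall fill this well with the profile
$$A_{\delta,\ell}(E,L)=\delta\,\phi\big(V_\ell^S(R_0)-E^2\big)\,\phi(L-\ell).$$

### 6.3 (a) implies (d)

Solve (2) on $[R_0,R_1]$ with $f=A_{\delta,\ell}$ and Schwarzschild data at $R_0$. At $\delta=0$ the solution is Schwarzschild for every $\ell$. So for $(\delta,\ell)$ near $(0,\ell_0)$ the solution exists and depends smoothly on these parameters.

The function $V_\ell(R_1)-V_\ell(R_0)$ vanishes at $(0,\ell_0)$. Its $\ell$-derivative there is $U_S(R_1)-U_S(R_0)\ne0$. Hence it vanishes along a smooth curve $\ell(\delta)$.

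For small $\delta>0$ we have $\rho(R_c)>0$, so $\mu(R_1)>\mu_S(R_1)$. The other hypotheses of Lemma 8 follow from $p(R_0)=0$, from (7), and from smooth dependence. So $[R_0,R_1]$ is a well. We obtain smooth gapless shells with radii $R_0,R_1$ and $\rho=O(\delta)$.

### 6.4 (a) implies (b)

Fix $\mathcal M\in(M,M_*(M,R_1))$. We put almost all the mass in a thin shell near $R_1$ and fill the rest of $[R_0,R_1]$ with dilute matter.

Choose $R\in(R_c,R_1)$ so close to $R_1$ that
$$(M,\mathcal M,R)\in\mathcal T,\qquad 4\log(R_1/R)<\eta .$$
By Corollary 7(i) with a fixed small $h$, there is a smooth family of shells $\Sigma_N$, for $N$ near $\mathcal M$, with ADM mass $N$, inner radius $R$, and outer radius less than $R_1$. Let $\Phi_N(E,L)$ be the profile (15) of $\Sigma_N$. Write $\hat\ell,\hat E_0$ for its parameters, which depend smoothly on $N$.

By (14), we can choose $0\le\chi\in C_c^\infty(R_c,R_1)$ such that, for all $N$ near $\mathcal M$:

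- the distribution function of $\Sigma_N$ is $\chi(r)\Phi_N(E,L)$;
- $V_{\hat\ell}>\hat E_0^2$ on $\operatorname{supp}\chi'$.

Indeed, it suffices to take $\chi=1$ near the radial support of $\Sigma_{\mathcal M}$ and $\chi=0$ outside a sufficiently small neighbourhood of that support.

The metric of $\Sigma_{\mathcal M}$ satisfies the hypotheses of Lemma 8. It has $\mu=\mu_S$ on $[R_0,R]$, and (2), (7) and (12) give
$$0<\mu(R_1)-\mu_S(R_1)<4\log(R_1/R).$$
Let $\ell_1$ be the value of $\ell$ that the lemma supplies.

Now solve (2) on $[R_0,R_1]$ with Schwarzschild data at $R_0$ and
$$f=\chi(r)\,\Phi_N(E,L)+A_{\delta,\ell}(E,L),$$
for $(\delta,N,\ell)$ near $(0,\mathcal M,\ell_1)$. At $\delta=0$ the solution is $\Sigma_N$, for every $\ell$. The strict inequality on the compact set $\operatorname{supp}\chi'$ persists for nearby parameters. So $\Phi_N(E,L)=0$ there, and $f$ solves (1).

Consider the map
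$$(N,\ell)\longmapsto\big(m(R_1),\ V_\ell(R_1)-V_\ell(R_0)\big).$$
At $\delta=0$ it sends $(\mathcal M,\ell_1)$ to $(\mathcal M,0)$. Its Jacobian there is triangular, with diagonal entries $1$ and $U(R_1)-U(R_0)\ne0$. By the implicit function theorem, for small $\delta>0$ there are parameters $(N,\ell)$ near $(\mathcal M,\ell_1)$ with
$$m(R_1)=\mathcal M,\qquad V_\ell(R_1)=V_\ell(R_0).$$

Condition (14) is stable under $C^1$-small changes of the potential that keep the two end values equal. So $[R_0,R_1]$ is still a well for $A_{\delta,\ell}$. Consequently $\rho>0$ on $(R_0,R_1)$, and the solution extends smoothly by vacuum on both sides. This is the shell required in (b). ∎
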